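\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bit}{\operatorname{bit}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Ot}{\widetilde{O}}

\title{Sharper Depth--Size Tradeoffs for Threshold Circuits\\ for Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parekh, Phillips, James, and Aimone showed that constant-depth threshold circuits can multiply two $N\times N$ integer matrices with a subcubic number of gates. Together with the recent bound $\omega\le 9/4$ on the matrix multiplication exponent, their theorem gives depth-$d$ circuits with $N^{9/4+O(0.971^d)}$ gates. We improve this to $N^{9/4+O(0.8^d)}$. We also show that depth $5$ suffices for $O(N^{2.751})$ gates, which is below Strassen's exponent. Probabilistic circuits with negligible error achieve $O(N^{2.96})$ gates in depth $3$, and this depth is optimal for polynomially bounded weights.

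Exponential convergence is the best possible for circuits that evaluate a bilinear algorithm using separate adders, as the earlier circuits and ours do. In depth $d$, such a circuit needs $\Omega(N^{\omega+(\omega-2)7^{-d}/4}/d)$ gates.
\end{abstract}

\section{Introduction}

A \emph{threshold gate} with binary inputs $y_1,\ldots,y_m$ outputs $1$ exactly when $\sum_i w_iy_i\ge t$, for fixed integers $w_i$ and $t$. Circuits of these gates, with no bound on fan-in, are a basic model of neural hardware. The number of gates, or \emph{size}, corresponds to the number of neurons, and the \emph{depth} corresponds to parallel time. Circuits of constant depth and polynomial size form the class $TC^0$.

We study the size needed, at a given depth, to multiply two $N\times N$ integer matrices with $O(\log N)$-bit entries. Parekh, Phillips, James, and Aimone~\cite{PPJA} gave the first constant-depth circuits of subcubic size. They start from a recursive algorithm of exponent $\mu$, such as Strassen's~\cite{Str69}, and evaluate only $d$ levels of its recursion. Their main theorem gives depth $4d+1$ and $\Ot(N^{\mu+c\gamma^d})$ gates, where $c$ and $\gamma<1$ depend on the algorithm. For Strassen's algorithm this bound first drops below $N^3$ at depth $13$. They reach $\Ot(N^\mu)$ gates in depth $O(\log\log N)$. They ask whether constant depth suffices for $\Ot(N^\mu)$ gates, and what the least depth of a subcubic circuit is.

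We know of no later improvement to their construction, but the algorithms available to it have changed. Throughout, $\omega$ denotes the true exponent of matrix multiplication over $\mathbb{Q}$. (In~\cite{PPJA} the same letter denotes our $\mu$.) OpenAI~\cite{OAI} proved that the exponent over $\mathbb{C}$ is at most $9/4$, and the bound holds over every field~\cite{AvdBZ}. OpenAI has also announced the matching lower bound, so that $\omega=9/4$; see the account in~\cite[Section~1.2.1]{GNSSS}. None of our proofs uses that lower bound. We invoke it only to put numbers into the results of Section~\ref{sec:lower}.

For a dense algorithm of exponent close to $9/4$, the constant $\gamma$ is close to $8/9$. The theorem of~\cite{PPJA} then shrinks the excess of the exponent over $9/4$ by a factor $(8/9)^{1/4}\approx0.971$ per layer. Even the sparsest conceivable algorithm of that exponent would only bring this factor to $(3/4)^{1/4}\approx 0.93$. Recent linear circuits for Kronecker powers of square matrices~\cite{Ye} address a related problem, in which the excess exponent decays as $1/d^2$ and no faster.

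\subsection*{Results and contributions}

Our main result is a deterministic threshold circuit of depth $d$ with $O(N^{9/4+c(4/5)^d})$ gates, for every $d\ge5$ and an absolute constant $c$. It rests on a randomized adder that sums $k$ numbers in one layer with $\Ot(\sqrt k)$ gates. We remove the randomness at the price of a constant number of layers in total. All our circuits have polynomially bounded weights. In detail:

\begin{itemize}
\item For any base algorithm, we replace the depth $4d+1$ of~\cite{PPJA} by $d+O(1)$, and at the same time replace $\gamma$ by the smaller constant $\gamma/(2-\gamma)$ (Theorem~\ref{thm:main}). This gives the main result (Corollary~\ref{cor:main}).
\item The constant $c$ is large, so we also give explicit bounds for small depths (Theorem~\ref{thm:product}). For every $\delta>0$, we compute the product in depth $5$ with $O(N^{11/4+\delta})$ gates. The same size suffices in depth $3$ to decide whether a graph has at least $\tau$ triangles.
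\item We give probabilistic circuits of depth $3$ and size $O(N^{2.96})$ with negligible error. For such circuits with polynomially bounded weights, the least depth that allows subcubic size is exactly $3$ (Theorem~\ref{thm:three}).
\item We prove that circuits assembled from adders have exponent at least $\omega+(\omega-2)7^{-d}/4$ in depth $d$, whichever bilinear algorithm they use (Theorem~\ref{thm:lower}). Given $\omega=9/4$, their optimal exponent is therefore $9/4+2^{-\Theta(d)}$.
\end{itemize}

The first question of~\cite{PPJA} has two readings. For the exponent $\mu$ of a fixed recursive algorithm, the answer is yes. Coppersmith and Winograd~\cite{CW} proved that $\mu>\omega$ for every such algorithm, so one can switch to a faster one. This argument already works with the circuits of~\cite{PPJA}; our contribution is the small depth, which is $5$ for Strassen's exponent. For $\omega=9/4$ itself, the answer is no for circuits assembled from adders. We do not settle this second reading for unrestricted threshold circuits.

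\section{Preliminaries and problem statement}

\subsection{Fast matrix multiplication algorithms}

A bilinear algorithm for $T\times T$ matrices with $r$ multiplications is an identity
\begin{equation}\label{eq:bilinear}
XY=\sum_{i=1}^r u_i(X)\,v_i(Y)\,W_i ,
\end{equation}
where $u_i$ and $v_i$ are nonzero linear forms and $W_i$ is a nonzero rational matrix. After scaling, $u_i$ and $v_i$ have integer coefficients. The identity remains valid when the entries of $X$ and $Y$ are square blocks. Let $a_i$, $b_i$, and $c_i$ count the nonzero coefficients of $u_i$, $v_i$, and $W_i$. As in~\cite{PPJA}, the \emph{sparsity} of the algorithm is $s=\max\{\sum_i a_i,\sum_i b_i,\sum_i c_i\}$.

\begin{definition}
Let $2<\mu<3$ and $0<\sigma\le2$. A \emph{$(\mu,\sigma)$-algorithm} is a bilinear algorithm with $T\ge2$, $r\le T^\mu$, and $s\le T^{\mu+\sigma}$. We set
\[
\gamma=\frac{\sigma}{\sigma+\mu-2},
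\qquad
\bar\gamma=\frac{\sigma/2}{\sigma/2+\mu-2}=\frac{\gamma}{2-\gamma}.
\]
\end{definition}

When $r=T^\mu$ and $s=T^{\mu+\sigma}$, this $\gamma$ is the constant of~\cite{PPJA}. We always have $s\le rT^2$, so a $(\mu,2)$-algorithm exists for every $\mu\in(9/4,3)$. For it, $\gamma=2/\mu$ and $\bar\gamma=1/(\mu-1)$. In the other direction, each entry of $X$ multiplies $T$ independent entries of $Y$, and so occurs in at least $T$ of the forms $u_i$. Hence $s\ge T^3$ and $\gamma\ge3-\mu$. These bounds give the two rates quoted in the introduction.

\subsection{Technical challenges}

Applied recursively, \eqref{eq:bilinear} reduces a product $AB$ to about $N^\mu$ products of linear forms. A threshold gate can read a linear form of any length. To multiply two forms, however, we need their bits, and extracting those is what costs gates. There are only $N^2$ output entries, so their bits are comparatively cheap. The difficulty lies with the $N^\mu$ forms in the entries of $A$ and $B$.

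A sum of $k$ bits takes $k+1$ values, and the classical adder spends a gate on each. After a random change of coefficients, the sum is concentrated on about $\sqrt k$ values. The usual way to remove such randomness takes a majority over as many copies as there are input bits, which would lose more than we gained. We instead accept some errors. The input has only $\Ot(N^2)$ bits, while there are polynomially more independent subproblems. A good random choice therefore fails on only a small fraction of the subproblems, for every input. A sparse error pattern of this kind can be repaired in constant depth.

\subsection{Problem statement}

The inputs are $N\times N$ integer matrices $A$ and $B$ whose entries have $b=O(\log N)$ bits in two's complement. The \emph{product problem} is to output the bits of $C=AB$. The \emph{trace problem} is to decide whether $\trace(A^3)\ge\tau$ for a given integer $\tau$. If $A$ is the adjacency matrix of a graph, this trace is six times its number of triangles.

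We write $A=\sum_{\alpha<b}\pm2^\alpha A^{(\alpha)}$, where the \emph{bit planes} $A^{(\alpha)}$ are $0/1$ matrices, and likewise for $B$. For any integer $y$, let
\[
\bit_t(y)=\lfloor y/2^t\rfloor-2\lfloor y/2^{t+1}\rfloor .
\]
This depends only on $y$ modulo $2^{t+1}$. If $|y|<2^{L-1}$, then $y$ is a fixed integer combination of $\bit_0(y),\ldots,\bit_{L-1}(y)$. We write $[P]$ for the indicator of a predicate $P$. The notation $\Ot$ hides powers of $\log N$. Implied constants in size bounds may depend on the base algorithm and the depth, and we assume that $N$ is large.

\section{Basic $TC^0$ arithmetic circuits}

We call a quantity \emph{available at depth $j$} if it is a fixed affine combination, with rational coefficients, of input bits and outputs of gates of depth at most $j$. Affine combinations of available quantities are available at no cost. If $x$ is available at depth $j$, then $[x\ge t]$ is a single gate of depth at most $j+1$. In particular, an intermediate bit does not need a gate of its own. This way of merging layers is classical~\cite{SRK}, and~\cite{PPJA} uses it for products. We use it everywhere. All coefficients that reach our gates have polynomially bounded numerators over a polynomially bounded common denominator.

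Our first lemma is a form of the telescoping construction of Siu, Roychowdhury, and Kailath~\cite{SRK}.

\begin{lemma}\label{lem:add}
Let $z_1,\ldots,z_k\in\{0,\ldots,H\}$ be available at depth $j$, and let $y=\sum_i w_iz_i$ with fixed integers $w_i$. For all integers $t\ge0$ and $e\ge1$, we can make $\bit_t(y)$ available at depth $j+e$ using $O(e(kH)^{1/e})$ gates.
\end{lemma}

\begin{proof}
Let $K\ge2$ be an integer, and suppose that $x$ is available with $0\le x<K^e$. The leading base-$K$ digit of $x$ is $\sum_{a=1}^{K-1}[x\ge aK^{e-1}]$, so it is available one layer later. Subtracting its contribution and repeating makes $\lfloor x\rfloor$ available after $e$ layers and fewer than $eK$ gates.

Now let $q=2^{t+1}$ and $y'=\sum_i(w_i\bmod q)z_i$. Then $0\le y'<qkH$ and $\bit_t(y)=\lfloor 2y'/q\rfloor-2\lfloor y'/q\rfloor$. Compute both floors with $K=\lceil(2kH)^{1/e}\rceil$.
\end{proof}

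It is known that about $\sqrt k$ gates in depth two compute parity on most inputs (see~\cite{KW}). Randomizing the coefficients extends this to each fixed input and to every bit of a weighted sum.

\begin{lemma}\label{lem:random-add}
Let $z_1,\ldots,z_k$ be available at depth $j$, let $y=\sum_i w_iz_i$ with fixed integers $w_i$, and let $t\ge0$ and $H\ge1$. There is a random layer of $O(H\sqrt k\log N)$ gates that makes a quantity $\beta\in\{0,1\}$ available at depth $j+1$, with the following property. On each input for which all $z_i$ lie in $\{0,\ldots,H\}$, we have $\beta=\bit_t(y)$ except with probability at most $2\exp(-2\log^2N)$.
\end{lemma}

\begin{proof}
Let $q=2^{t+1}$ and $w_i'=w_i\bmod q$. Independently for each $i$, let $w_i''$ be $w_i'-q$ with probability $w_i'/q$, and $w_i'$ otherwise. Then $w_i''\equiv w_i\pmod q$ and $\mathbb{E}\,w_i''=0$. Put $y''=\sum_iw_i''z_i$ and $J=\lceil H\sqrt k\log N\rceil$, and define
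\[
\beta=\sum_{a=-J}^{J-1}\bigl([y''\ge aq+q/2]-[y''\ge(a+1)q]\bigr).
\]
This uses $4J$ gates. The summands are indicators of disjoint intervals, so $\beta$ is always $0$ or $1$. On an input as in the statement, $\beta=\bit_t(y'')=\bit_t(y)$ whenever $|y''|<qJ$. The terms $w_i''z_i$ are independent, have mean zero, and lie in intervals of length at most $qH$. Hoeffding's inequality gives $\Pr[|y''|\ge qJ]\le2\exp(-2J^2/(kH^2))$.
\end{proof}

We multiply numbers as in~\cite{PPJA}.

\begin{lemma}\label{lem:multiply}
If the bits of two or three $L$-bit integers are available at depth $j$, then their product is available at depth $j+1$ using at most $L^3$ gates.
\end{lemma}

\begin{proof}
Expand the product into monomials in the bits. A product of $m$ bits equals the single gate that tests whether their sum is at least $m$.
\end{proof}

Our last basic circuit repairs a list of linear forms of which few are wrong. It adapts the parallel decoding of expander codes due to Sipser and Spielman~\cite{SS}. A majority vote is one gate regardless of its fan-in. We can therefore use an expander of polynomial degree and finish in a constant number of rounds.

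\begin{lemma}\label{lem:repair}
Fix $0<\eta<1$, and let $L=O(\log N)$, $R\le N^3$, and $m\ge1$. Let $z_1,\ldots,z_R$ be integer linear forms in $N^2$ input bits. Suppose that the bits of $L$-bit numbers $\tilde z_1,\ldots,\tilde z_R$ are available at depth $j$, and that on every input $\tilde z_i\equiv z_i\pmod{2^L}$ for all but at most $m$ indices $i$. Then the lowest $L$ bits of every $z_i$ can be made available at depth $j+O(\eta^{-2})$ using $\Ot(R+mN^{3\eta})$ gates. The constant in the depth is absolute.
\end{lemma}

\noindent The proof is in the appendix.

\section{Shallower $TC^0$ circuits for trace and matrix multiplication}

\subsection{Overview}

Fix a $(\mu,\sigma)$-algorithm, and pad with zeros so that $N=T^l$. We use the recursion trees of~\cite{PPJA}, along with their idea of evaluating geometrically spaced levels. For an $N\times N$ matrix $X$, the $r$-ary \emph{$u$-tree} has $X$ at its root. The children of a node holding $M$ hold $u_1(M),\ldots,u_r(M)$, where $M$ is viewed as a $T\times T$ array of blocks. The \emph{$v$-tree} of a matrix $Y$ is defined in the same way from the forms $v_i$.

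Level $h$ of these trees consists of matrices $X_\pi$ and $Y_\pi$ of order $N/T^h$, indexed by $\pi\in\{1,\ldots,r\}^h$. By~\eqref{eq:bilinear}, each entry of $XY$ is a fixed rational combination of entries of the products $X_\pi Y_\pi$. If the entries at the root have $O(\log N)$ bits, then every entry in the tree fits in $L=O(\log N)$ bits, because each level multiplies magnitudes by at most a constant. We call a level \emph{available} if the $L$ bits of each of its entries are available.

For $0\le y\le1$, let $h(y)=\lfloor(1-y)l\rfloor$. Level $h(y)$ has $O(N^{\mu(1-y)})$ matrices of order $\Theta(N^y)$. Thus it has $O(N^{\mu-(\mu-2)y})$ entries. Forming all the $X_\pi Y_\pi$ at this level by the schoolbook method takes
\begin{equation}\label{eq:naive}
O(N^{\mu+(3-\mu)y})
\end{equation}
scalar multiplications.

\begin{lemma}\label{lem:level}
Let $1\ge y\ge y'\ge0$. If level $h(y)$ is available at depth $j$, then level $h(y')$ can be made available at depth $j+1$ using
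\[
\Ot\bigl(N^{\mu-(\mu-2)y'+\sigma(y-y')}\bigr)
\]
gates. If each bit is instead produced by the random adder of Lemma~\ref{lem:random-add}, the same gate bound holds with $\sigma/2$ in place of $\sigma$.
\end{lemma}

\begin{proof}
We treat the $u$-tree. Let $h=h(y)$, $h'=h(y')$, and $g=h'-h$. Consider the node reached from a node at level $h$ along edges $i_1,\ldots,i_g$. Each of its entries is an integer combination of $a_{i_1}\cdots a_{i_g}$ entries of that ancestor, and hence of $L$ times as many available bits. By Lemma~\ref{lem:add} with $e=H=1$, its bits cost $\Ot(a_{i_1}\cdots a_{i_g})$ gates. Up to logarithmic factors, the total is
\[
r^h\Bigl(\sum_ia_i\Bigr)^g\frac{N^2}{T^{2h'}}
\le N^2\,T^{(\mu-2)h'+\sigma g}
=O\bigl(N^{\mu-(\mu-2)y'+\sigma(y-y')}\bigr).
\]
With the random adder, $\sum_ia_i$ is replaced by $\sum_i\sqrt{a_i}\le\sqrt{rs}\le T^{\mu+\sigma/2}$.
\end{proof}

We stop before the leaves and finish with the schoolbook method. The next lemma balances all the resulting costs. For a positive integer $d$, define
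\begin{equation}\label{eq:epsilon}
\varepsilon_d=\frac{(\mu-2)(3-\mu)}{\gamma^{-d}-(3-\mu)} .
\end{equation}
The denominator is at least $(\mu-2)\gamma^{-d}$, so $0<\varepsilon_d\le(3-\mu)\gamma^d$.

\begin{lemma}\label{lem:schedule}
Let $y=\varepsilon_d/(3-\mu)$. Level $h(y)$ can be made available at depth $d$ using $\Ot(N^{\mu+\varepsilon_d})$ gates, and the count~\eqref{eq:naive} at this level is $O(N^{\mu+\varepsilon_d})$.
\end{lemma}

\begin{proof}
Let $\rho=\varepsilon_d/(\mu-2)$ and $y_i=(1+\rho)\gamma^i-\rho$. This sequence decreases from $y_0=1$, and~\eqref{eq:epsilon} is equivalent to $y_d=y$. Since $(\sigma+\mu-2)\gamma=\sigma$,
\[
\sigma(y_{i-1}-y_i)-(\mu-2)y_i=(\mu-2)\rho=\varepsilon_d .
\]
Apply the deterministic part of Lemma~\ref{lem:level} for $i=1,\ldots,d$. The last claim follows from the choice of $y$.
\end{proof}

\subsection{Matrix trace}

\begin{theorem}\label{thm:trace}
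Given a $(\mu,\sigma)$-algorithm and a positive integer $d$, the trace problem has a threshold circuit of depth $d+2$ with $\Ot(N^{\mu+\varepsilon_d})$ gates.
\end{theorem}

\begin{proof}
Let $q$ be a common denominator of the $W_i$, and define the integer forms $w_i(Z)=q\sum_{j,k}(W_i)_{jk}Z_{kj}$. For block matrices, \eqref{eq:bilinear} gives
\[
q\trace(XYZ)=\sum_i\trace\bigl(u_i(X)v_i(Y)w_i(Z)\bigr).
\]
Build a third tree from the forms $w_i$, and put $A$ at all three roots. As $\sum_ic_i\le s$, Lemma~\ref{lem:schedule} applies to each tree. At the level $h$ that it provides, $q^h\trace(A^3)=\sum_\pi\trace(X_\pi Y_\pi Z_\pi)$ is a sum of $O(N^{\mu+\varepsilon_d})$ products of three entries. Lemma~\ref{lem:multiply} makes this sum available at depth $d+1$. One more gate compares it with $q^h\tau$.
\end{proof}

\subsection{Matrix product}

The circuits of~\cite{PPJA} spend half their depth climbing back up the recursion tree. We skip this stage. Once the scalar products are available, so is the value of every output entry, and only its bits remain to be extracted.

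\begin{lemma}\label{lem:finish}
Suppose that level $h(y)$ is available at depth $j$ in the $u$-tree of every bit plane of $A$ and in the $v$-tree of every bit plane of $B$. For each positive integer $e$, the bits of $AB$ can be output at depth $j+e+2$ using $\Ot(N^{\mu+(3-\mu)y}+N^{2+1/e})$ further gates.
\end{lemma}

\begin{proof}
For each of the $b^2$ pairs of bit planes, apply Lemma~\ref{lem:multiply} to the scalar products counted in~\eqref{eq:naive}. Every entry of every $A^{(\alpha)}B^{(\alpha')}$ is then available at depth $j+1$, and it is an integer between $0$ and $N$. An entry of $AB$ is an integer combination of $b^2$ such numbers. By Lemma~\ref{lem:add} with $k=b^2$ and $H=N$, each of its $O(\log N)$ bits becomes available after $e$ more layers and $\Ot(N^{1/e})$ gates. A last layer outputs these bits.
\end{proof}

Lemmas~\ref{lem:schedule} and~\ref{lem:finish} together give our explicit tradeoff.

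\begin{theorem}\label{thm:product}
Given a $(\mu,\sigma)$-algorithm and positive integers $d$ and $e$, the product problem has a threshold circuit of depth $d+e+2$ with $\Ot(N^{\mu+\varepsilon_d}+N^{2+1/e})$ gates.
\end{theorem}

For $\mu\ge9/4$ we may always take $e=4$, which gives depth $d+6$. For $\sigma=2$ we have $\mu+\varepsilon_1=2+\mu/3$. Letting $\mu$ approach $9/4$, we obtain $O(N^{11/4+\delta})$ gates for any $\delta>0$, in depth $5$ for the product and depth $3$ for the trace. In the same limit, $\varepsilon_d$ tends to $3/(16(9/8)^d-12)$. Table~\ref{tab:exponents} lists some resulting exponents.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
depth & 5 & 6 & 7 & 9 & 10 & 12 & 13\\ \hline
$(d,e)$ & $(1,2)$ & $(2,2)$ & $(3,2)$ & $(4,3)$ & $(5,3)$ & $(7,3)$ & $(8,3)$\\
exponent & 2.751 & 2.614 & 2.529 & 2.471 & 2.429 & 2.373 & 2.354
\end{tabular}
\caption{Upper bounds on the exponent of the gate count for the product problem.}
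\label{tab:exponents}
\end{table}

We now prove our main theorem. It uses the random adders, but the circuit it produces is deterministic and correct on all inputs.

\begin{theorem}\label{thm:main}
Given a $(\mu,\sigma)$-algorithm and a positive integer $d$, the product problem has a threshold circuit of depth $d+O((\mu-2)^{-2})$ with $\Ot(N^{\mu+\bar\gamma^d})$ gates. The constant in the depth is absolute.
\end{theorem}

\begin{proof}
Let $\eta=(\mu-2)/6$. For $0\le i\le d$, let $y_i=\eta\bar\gamma^i$ and $h_i=h(y_i)$. We show how to make level $h_d$ available in the tree of a $0/1$ matrix $X$ using $\Ot(N^\mu)$ gates.

\emph{The first level.} Level $h_0$ has $O(N^{\mu-(\mu-2)\eta})$ entries. Each is an integer combination of the $N^2$ bits of $X$. Lemma~\ref{lem:add} with $e=\lceil2/((\mu-2)\eta)\rceil$ makes this level available, without error, using $\Ot(N^\mu)$ gates.

\emph{The random levels.} We pass through levels $h_1,\ldots,h_d$ in one layer each, using independent random adders. The definition of $\bar\gamma$ gives $(\sigma/2)(y_{i-1}-y_i)=(\mu-2)y_i$. By Lemma~\ref{lem:level}, each of these layers has $\Ot(N^\mu)$ gates.

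\emph{Fixing the random choices.} There are at most $N^3$ subtrees rooted at level $h_0$. Say that one of them \emph{fails} on $X$ if some bit computed within it is wrong. In that case some adder in it received correct summands and erred. There are polynomially many adders, so by Lemma~\ref{lem:random-add} a given subtree fails on a given $X$ with probability at most $N^{-4}$.

The computation within a subtree depends only on its root, which is correct, and on its own random choices. For fixed $X$, the failures are therefore independent. The probability that at least $N^2$ subtrees fail is at most
\[
(N^3)^{N^2}(N^{-4})^{N^2}<2^{-N^2}.
\]
There are $2^{N^2}$ matrices $X$. Hence some choice of the adders makes fewer than $N^2$ subtrees fail on every $X$. Fix such a choice.

\emph{Repair.} A subtree has $r^{h_d-h_0}(N/T^{h_d})^2\le(N/T^{h_0})^3=O(N^{3\eta})$ entries at level $h_d$. Thus, on every input, at most $m=O(N^{2+3\eta})$ entries of that level are wrong. The computed bits are $0$ or $1$ even when they are wrong. The true entries are at most $N^\mu$ integer linear forms in the bits of $X$. Lemma~\ref{lem:repair} makes them available after $O(\eta^{-2})$ more layers, using $\Ot(N^\mu+N^{2+6\eta})=\Ot(N^\mu)$ gates.

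Carry out these steps in parallel for all bit planes of $A$ and $B$. Then apply Lemma~\ref{lem:finish} with $y=y_d$ and $e=\lceil1/(\mu-2)\rceil$. The size bound follows from $(3-\mu)y_d\le\bar\gamma^d$. Apart from the $d$ random levels, we used $O((\mu-2)^{-2})$ layers.
\end{proof}

\begin{corollary}\label{cor:main}
There is an absolute constant $c$ such that, for every $d\ge5$, the product problem has a threshold circuit of depth at most $d$ with $O(N^{9/4+c(4/5)^d})$ gates.
\end{corollary}

\begin{proof}
For an integer $k\ge2$, let $\mu=9/4+(4/5)^k<3$. A $(\mu,2)$-algorithm exists, and it has $\bar\gamma=1/(\mu-1)<4/5$. Theorem~\ref{thm:main} gives $O(N^{9/4+3(4/5)^k})$ gates in depth at most $k+d_0$, where the integer $d_0$ is absolute because $\mu-2>1/4$. Taking $c=3(5/4)^{d_0}$ proves the claim for $d\ge d_0+2$. For smaller $d$ the claimed exponent exceeds $3$, and the depth-$5$ circuit suffices.
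\end{proof}

\section{Subcubic size in depth three}

A \emph{probabilistic circuit} is a distribution over circuits that obey given bounds on size, depth, and weights. It has \emph{negligible error} if the probability that some output bit is wrong, maximized over inputs, is eventually smaller than every inverse polynomial in $N$.

To reach depth three, we multiply linear forms in the very first layer. The cost of doing so is governed by the Euclidean norms $\|u_i\|$ and $\|v_i\|$ of their coefficient vectors. Pan's trilinear aggregation~\cite{Pan} gives an algorithm in which these norms are small enough.

\begin{lemma}\label{lem:pan}
If $m$ is a power of $256$, there is a bilinear algorithm for $m\times m$ matrices, with integer coefficients, such that $\sum_i\|u_i\|$ and $\sum_i\|v_i\|$ are at most $m^{2.955}$.
\end{lemma}

\begin{proof}
For $n\times n$ matrices, expanding the right-hand side verifies that
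\begin{align*}
\trace(XYZ)+\trace(X'Y'Z')
={}&\sum_{i,j,k}(x_{ij}+x'_{jk})(y_{jk}+y'_{ki})(z_{ki}+z'_{ij})\\
&-\sum_{i,j}x_{ij}\Bigl(\sum_k(y_{jk}+y'_{ki})\Bigr)z'_{ij}
-\sum_{j,k}x'_{jk}y_{jk}\sum_i(z_{ki}+z'_{ij})\\
&-\sum_{k,i}\Bigl(\sum_j(x_{ij}+x'_{jk})\Bigr)y'_{ki}z_{ki}.
\end{align*}
Comparing coefficients of the $z$ and $z'$ variables gives an algorithm for the two products $XY$ and $X'Y'$. The norms of its first factors sum to $\sqrt2n^3+2n^2+n^2\sqrt{2n}$, and so do those of its second factors.

Take $n=128$ and $T=256$. A $T\times T$ product consists of eight block products, indexed by $\{0,1\}^3$. Pair each index with its complement, so that the two products in a pair share no block. Each sum of norms is then
\[
4n^3\bigl(\sqrt2+18/128\bigr)<0.778\,T^3<T^{2.955}.
\]
Under recursion, coefficient vectors combine by Kronecker products, so these sums multiply.
\end{proof}

\begin{theorem}\label{thm:three}
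The product problem has a probabilistic threshold circuit of depth $3$ with $O(N^{2.96})$ gates, polynomially bounded weights, and negligible error. It has no probabilistic circuit of depth $2$ with polynomial size, polynomially bounded weights, and negligible error.
\end{theorem}

\begin{proof}
Pad $N$ to a power of $256$, and let $m$ be the largest power of $256$ that is at most $N^{0.9}$. Cut all bit planes into $m\times m$ blocks. The first layer handles the $b^2(N/m)^3$ block products $XY$ that contribute to $AB$.

For each of them, choose independent diagonal matrices $D_1,D_2,D_3$ of uniform random signs. We have $XY=D_1(D_1XD_2)(D_2YD_3)D_3$. Using the algorithm of Lemma~\ref{lem:pan}, put $U_i=u_i(D_1XD_2)$ and $V_i=v_i(D_2YD_3)$. These are integer linear forms in the input bits, and each entry of $XY$ is a linear combination of the products $U_iV_i$.

Fix the input and let $\lambda=\log N$. We can write $U_i=\sum_j\xi_j\sum_k M_{jk}\xi'_k$, where $\xi_j$ and $\xi_k'$ are independent signs and $\sum_{j,k}M_{jk}^2\le\|u_i\|^2$. Apply Hoeffding's inequality to each inner sum, and then to the outer sum with the $\xi'_k$ fixed. This gives $|U_i|\le\lambda^2\|u_i\|$ except with probability $2(m+1)\exp(-\lambda^2/2)$. The same argument applies to $V_i$. So, except with negligible probability, $|U_i\pm V_i|\le J_i:=\lceil\lambda^2(\|u_i\|+\|v_i\|)\rceil$ for all $i$ and all block products.

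For an integer $x$ with $|x|\le J$,
\[
x^2=\sum_{a=1}^{J}(2a-1)\bigl([x\ge a]+[-x\ge a]\bigr).
\]
Since $4U_iV_i=(U_i+V_i)^2-(U_i-V_i)^2$, one layer of $4J_i$ gates provides $U_iV_i$. Thus, except with negligible probability, the first layer provides all entries of all block products. It has $\Ot((N/m)^3m^{2.955})=\Ot(N^{2.9595})$ gates.

An entry of $AB$ is an integer combination of $k=b^2N/m$ entries of block products, each in $\{0,\ldots,m\}$. The second layer applies Lemma~\ref{lem:random-add}, with $H=m$ and fresh randomness, to each output bit. This takes $\Ot(N^2m\sqrt{N/m})=\Ot(N^{2.95})$ gates. The third layer outputs the bits.

The lower bound is the argument of Hajnal, Maass, Pudl\'ak, Szegedy, and Tur\'an~\cite{HMPST}, which tolerates negligible error. Let the first row of $A$ and the first column of $B$ be uniform in $\{0,1\}^N$, and set all other entries to zero. Let $\chi=2\bit_0(C_{11})-1$. From a depth-$2$ probabilistic circuit, fix one circuit that errs with negligible probability $\delta$ on this distribution. Its output gate for $\bit_0(C_{11})$ tests the sign of an odd integer $G=w_0+\sum_gw_gg$. Here $g$ ranges over inputs and first-layer gates, and $W=|w_0|+\sum_g|w_g|$ is polynomial in $N$. Hence $\mathbb{E}[\chi G]\ge1-\delta-\delta W\ge1/2$.

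On the other hand, split the accepting set of each $g$ according to the contribution of the row to its weighted sum. This partitions it into polynomially many combinatorial rectangles. By Lindsey's lemma, the indicator of any rectangle has correlation at most $2^{-N/2}$ with $\chi$. So $\mathbb{E}[\chi G]\le N^{O(1)}2^{-N/2}$, a contradiction.
\end{proof}

\section{A lower bound for circuits assembled from adders}\label{sec:lower}

Could a better algorithm, or a better arrangement of the additions, reach the exponent $\omega$ in a fixed depth? We show that it cannot if $\omega>2$. Our model permits any bilinear algorithm, recursive or not. It charges only for the multiplications and for the additions on the side of $A$.

\begin{definition}
An \emph{adder network} for the $N\times N$ product has two parts. The first is a directed acyclic graph whose sources are the entries of $A$. Every other node $g$ computes a rational linear combination of its $k_g\ge1$ predecessors and has a positive integer \emph{delay} $e_g$. The second is an identity $AB=\sum_{i=1}^Ru_i(A)v_i(B)W_i$ in which each $u_i$ is the form computed at some node. The \emph{depth} is the largest total delay along a path. For $0<\theta\le1$, the \emph{$\theta$-cost} is
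\[
S=R+\sum_gk_g^{\theta/e_g}.
\]
\end{definition}

The case relevant to threshold circuits is $\theta=1/2$. Impagliazzo, Paturi, and Saks~\cite{IPS} proved that the parity of $k$ bits needs at least $(k/2)^{1/(2e)}$ gates in depth $e+1$. So a general-purpose adder that makes even the lowest bit of a $k$-term sum available in $e$ layers has $\Omega(k^{1/(2e)})$ gates. We say that a threshold circuit is \emph{assembled from adders} if it implements an adder network with $e_g$ layers and $\Omega(k_g^{1/(2e_g)})$ separate gates for each node $g$, and at least one separate gate for each product. The circuits of~\cite{PPJA} and of Theorems~\ref{thm:product} and~\ref{thm:main} are of this kind. Their remaining parts, including our repair stage, are free in the model.

We use Strassen's asymptotic spectrum~\cite{Str88}. A tensor is a \emph{restriction} of another if it is obtained from it by applying linear maps to the three factors. A \emph{spectral point} is a map $F$ from tensors over $\mathbb{Q}$ to nonnegative reals that is additive on direct sums, multiplicative on tensor products, monotone under restriction, and equal to $1$ on nonzero rank-one tensors. Such a map is subadditive, since a sum is a restriction of a direct sum. Strassen's duality theorem implies that some spectral point takes the value $2^\omega$ on the tensor $\langle2,2,2\rangle$ of $2\times2$ matrix multiplication (see also~\cite{AvdBZ}).

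The next lemma says that products which share their first factor are worth less than independent products. The idea is the one behind Strassen's bound $n^{2\omega/3}$ on the asymptotic rank of an $n\times n\times n$ tensor~\cite{Str88}.

\begin{lemma}\label{lem:sharing}
There is a spectral point $F$ with $F(\langle N,N,N\rangle)=N^\omega$ for all $N$ and with the following property. If $\mathcal{T}$ is a sum of at most $m$ rank-one tensors whose first factors come from a set of at most $n$ vectors, then $F(\mathcal{T})\le n^{1/4}m^{3/4}$.
\end{lemma}

\begin{proof}
Take $F$ with $F(\langle2,2,2\rangle)=2^\omega$, and let $E_k=\sum_{i=1}^kx\otimes y_i\otimes z_i$ with independent $y_i$ and independent $z_i$. The map $k\mapsto F(E_k)$ is multiplicative and nondecreasing, so it equals $k^{p_1}$ for some $p_1\ge0$. The two cyclic shifts of $E_k$ give exponents $p_2$ and $p_3$ in the same way. The product of all three tensors is $\langle k,k,k\rangle$. Hence $p_1+p_2+p_3=\omega$ and $F(\langle k,k,k\rangle)=k^\omega$. Composing $F$ with a cyclic shift gives another spectral point, so we may assume $p_1\le\omega/3\le3/4$.

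Group the terms of $\mathcal{T}$ by first factor, and let $k_1,k_2,\ldots$ be the group sizes. Then $\mathcal{T}$ is a restriction of $\bigoplus_jE_{k_j}$. By H\"older's inequality, $F(\mathcal{T})\le\sum_jk_j^{3/4}\le n^{1/4}m^{3/4}$.
\end{proof}

To apply the lemma, we expand each product backward through the cheap adders and stop at the expensive ones. Cheap adders create few new terms. Expensive adders are few, so the terms that stop there share their first factors.

\begin{theorem}\label{thm:lower}
Let $0<\theta\le1$ and $\kappa=1+3/\theta$. For all $N$ and $d$, an adder network of depth at most $d$ for the $N\times N$ product has $\theta$-cost
\[
S\ge\frac1{d+1}\,N^{\omega+(\omega-2)\kappa^{-d}/4}.
\]
\end{theorem}

\begin{proof}
Let $F$ be as in Lemma~\ref{lem:sharing}. Subadditivity gives $S\ge R\ge N^\omega\ge N^2$. Put $Z=(S/N^2)^{1/(3\kappa^d)}$, so that $Z\ge1$.

A \emph{term at node $g$} is a rank-one tensor whose first factor is the form computed at $g$. Each term has an \emph{age} and a \emph{mass}. We start with the $R$ terms $u_i\otimes v_i\otimes W_i$, each of age $0$ and mass $1$. Suppose that a term of age $j$ is at a non-source node $g$ with
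\begin{equation}\label{eq:expand}
k_g\le Z^{\kappa^{j+e_g}-\kappa^j}.
\end{equation}
By linearity we replace it with $k_g$ terms at the predecessors of $g$, moving the coefficients into the second factor. The new terms have age $j+e_g$ and share the mass equally. We repeat this as long as possible. The process ends because the graph is acyclic.

Throughout, the terms sum to $\langle N,N,N\rangle$ and have total mass $R$. By~\eqref{eq:expand} and induction, a term of age $j$ has mass at least $Z^{1-\kappa^j}$. Hence at most $SZ^{\kappa^j-1}$ final terms have age at most $j$. All ages are at most $d$, and terms at non-source nodes have age at most $d-1$. We split the final terms into $d+1$ groups.

The first group holds the terms at the $N^2$ sources. By Lemma~\ref{lem:sharing} and the choice of $Z$, the value of $F$ on their sum is at most
\[
(N^2)^{1/4}\bigl(SZ^{\kappa^d-1}\bigr)^{3/4}=SZ^{-3/4}.
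\]

For each $0\le j<d$, another group holds the terms of age $j$ at non-source nodes. The node $g$ of such a term violates~\eqref{eq:expand}. Since $\kappa^{e_g}-1\ge e_g(\kappa-1)=3e_g/\theta$, its cost satisfies
\[
k_g^{\theta/e_g}>Z^{\kappa^j(\kappa^{e_g}-1)\theta/e_g}\ge Z^{3\kappa^j}.
\]
There are at most $SZ^{-3\kappa^j}$ such nodes. The value of $F$ on the sum of this group is therefore at most
\[
\bigl(SZ^{-3\kappa^j}\bigr)^{1/4}\bigl(SZ^{\kappa^j-1}\bigr)^{3/4}=SZ^{-3/4}.
\]

Adding up the groups gives $N^\omega\le(d+1)SZ^{-3/4}$. Finally, $S\ge N^\omega$ implies $Z^{3/4}\ge N^{(\omega-2)\kappa^{-d}/4}$.
\end{proof}

Take $\theta=1/2$ and $\omega=9/4$. A depth-$d$ circuit assembled from adders then has $\Omega(N^{9/4+7^{-d}/16}/d)$ gates. Together with Corollary~\ref{cor:main}, this shows that the best exponent for these circuits is $9/4+2^{-\Theta(d)}$. In particular, they cannot have $\Ot(N^{9/4})$ gates unless their depth is $\Omega(\log\log N)$.

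For arithmetic circuits, the theorem needs no assumption on the structure of the circuit.

\begin{corollary}
A depth-$d$ arithmetic circuit over $\mathbb{Q}$ for the $N\times N$ product, with linear-combination and product gates of unbounded fan-in, has at least $N^{\omega+(\omega-2)4^{-d-1}}/(2d+2)$ wires.
\end{corollary}

\begin{proof}
For a polynomial $f$, let $f^A$ be its part of degree one in $A$ and zero in $B$, and let $f^{AB}$ be its bilinear part. Suppose that a gate computes $f$ from $f_1,\ldots,f_k$. Then $f^A$ is a linear combination of the $f_j^A$. Also, $f^{AB}$ is a linear combination of the $f_j^{AB}$ plus a sum $\sum_jf_j^Av_j(B)$ with linear forms $v_j$. The outputs are bilinear. So the nonzero forms $f^A$, with unit delays, make up an adder network of depth at most $d$ with at most one product per wire. Its $1$-cost is at most twice the number of wires. Apply Theorem~\ref{thm:lower} with $\theta=1$.
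\end{proof}

\section{Open problems}

It remains open whether unrestricted threshold circuits of some fixed depth can multiply matrices with $N^{9/4+o(1)}$ gates. By Theorem~\ref{thm:lower}, such circuits would have to share gates between adders in an essential way, or depart from bilinear algorithms. For circuits assembled from adders, the best rate of convergence lies between $1/7$ and $4/5$ per layer. Sparser algorithms of exponent near $9/4$ would improve the upper end through Theorem~\ref{thm:main}.

For deterministic circuits with polynomially bounded weights, the least depth that allows $O(N^{3-\varepsilon})$ gates is $3$, $4$, or $5$. Which is it?

The circuits of Theorem~\ref{thm:product} are explicit once the base algorithm is given, whereas those of Theorem~\ref{thm:main} come from a probabilistic argument. Can the latter be constructed in polynomial time? We have also counted only gates, and our savings rely on large fan-in. It would be useful to know how much of the improvement survives when wires are counted.

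\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Put
\[
\delta=N^{-\eta}/8,\qquad D=\lceil(\log_2R+2)/\delta\rceil,\qquad Q=\lceil12m/\delta\rceil .
\]
We first find maps $f_1,\ldots,f_D:\{1,\ldots,R\}\to\{1,\ldots,Q\}$ such that every set $I$ of at most $2m$ indices satisfies
\begin{equation}\label{eq:expander}
\sum_{p=1}^D\bigl(|I|-|f_p(I)|\bigr)\le\delta D|I| .
\end{equation}
Choose the maps uniformly at random. Fix a nonempty $I$ and reveal the $D|I|$ values $f_p(i)$ one at a time. The left side of~\eqref{eq:expander} counts the values that repeat an earlier value of the same map. Each value is a repeat with conditional probability at most $2m/Q\le\delta/6$. With $g=\lceil\delta D|I|\rceil$, the probability of at least $g$ repeats is at most
\[
\binom{D|I|}{g}\Bigl(\frac\delta6\Bigr)^g
\le\Bigl(\frac{3D|I|}{g}\cdot\frac\delta6\Bigr)^g
\le2^{-g}\le(4R)^{-|I|}.
\]
The sum of these bounds over all nonempty $I$ is less than $1$, so suitable maps exist.

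The circuit works in rounds. Write $\Delta_i=z_i-\tilde z_i$. One round has three steps.
\begin{enumerate}
\item For each $p\le D$ and $q\le Q$, make available the lowest $L$ bits of the \emph{bucket sum} $\Sigma_{p,q}=\sum_{i:f_p(i)=q}\Delta_i$. This sum is an integer combination of at most $N^2+RL$ available bits. By Lemma~\ref{lem:add} with $e=\lceil3/\eta\rceil$, the step takes $\Ot(DQN^\eta)=\Ot(mN^{3\eta})$ gates.
\item For each $i$ and each $t<L$, use one gate to test whether more than half of the $D$ bits $\bit_t(\Sigma_{p,f_p(i)})$ equal $1$. These gates give the bits of a number $\widehat\Delta_i$.
\item Replace $\tilde z_i$ by $\tilde z_i+\widehat\Delta_i$ modulo $2^L$. By Lemma~\ref{lem:add} with $k=2L$ and $e=H=1$, this takes one layer and $\Ot(R)$ gates in all.
\end{enumerate}

Fix an input. Let $E$ and $E'$ be the sets of indices that are wrong modulo $2^L$ before and after a round, and suppose $|E|\le m$. We claim that $|E'|\le N^{-\eta}|E|$.

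If the bucket of $i$ under $f_p$ contains no element of $E\setminus\{i\}$, then $\Sigma_{p,f_p(i)}\equiv\Delta_i\pmod{2^L}$. If this holds for more than half of the maps, then $i\notin E'$. So each $i\in E'$ shares its bucket with an element of $E\setminus\{i\}$ under at least $D/2$ maps. In particular, the claim holds when $E$ is empty.

Otherwise, take $E''\subseteq E'$ of size $\min\{|E'|,|E|\}$, and let $I=E\cup E''$. Then $|I|\le2|E|\le2m$. A bucket holding $a\ge2$ elements of $I$ contributes $a-1\ge a/2$ to the left side of~\eqref{eq:expander}. Counting the pairs $(i,p)$ for which $i\in I$ shares its bucket with another element of $I$, we obtain
\[
|E''|D/2\le2\delta D|I|\le4\delta D|E| .
\]
Hence $|E''|\le N^{-\eta}|E|<|E|$. This forces $E''=E'$ and proves the claim.

Initially at most $R\le N^3$ indices are wrong, so none is wrong after $\lceil3/\eta\rceil+1$ rounds. Each round has $\lceil3/\eta\rceil+2$ layers and $\Ot(R+mN^{3\eta})$ gates.
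\end{proof}

\end{document}
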